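\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{note}[theorem]{\sc Note}

\newcommand{\reg}{{\rm reg}}
\newcommand{\Eu}{{\rm Eu}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}

\begin{document}

\title[Unavoidable critical points and MacPherson cycles]
{Unavoidable critical points and MacPherson cycles of affine algebraic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C25; Secondary 14C17, 14R25, 32S60, 32S20}

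\keywords{affine polar varieties, MacPherson cycles, critical points, zero-cycles, singularities at infinity}

\begin{abstract}
A general linear function on an affine variety $X$ has $\gamma_0(X)$ Morse points, where $\gamma_0$ is the degree of the zero-dimensional polar variety. Other polynomials may lose critical points at infinity, and holomorphic functions may lose all of them.

We prove that in every dimension $n\ge 2$ there are smooth affine varieties, with $\gamma_0$ arbitrarily large, on which every polynomial has at least a fixed proportion of $\gamma_0$ critical points. The same holds, with an explicit constant, on the regular part of very general hypersurfaces with many nodes. No condition at infinity is imposed. The obstruction is the rational equivalence class of the MacPherson cycle.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X\subset \bC^N$ be a closed algebraic subset of pure dimension $n<N$, and let $x_1,\dots,x_N$ be general affine coordinates. The \emph{polar degree} $\gamma_k(X)$ counts the critical points of $x_{k+1}$ on a general slice $X_\reg\cap\{x_1=t_1,\dots,x_k=t_k\}$. Sch\"urmann and Tib\u ar \cite{ST} attached to each constructible function $\alpha$ on $X$ its \emph{MacPherson cycles} $\Lambda_k(\alpha)$, which are combinations of polar varieties. They proved two things about them. The cycles represent the dual Chern--MacPherson classes in the Chow groups $CH_k(X)$, and their degrees satisfy the index formula
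\begin{equation}\label{eq:index}
\chi(X,\alpha)=\sum_{k=0}^n(-1)^k\gamma_k(\alpha).
\end{equation}
The case of the Euler obstruction had been treated in \cite{STV}.

Formula (\ref{eq:index}) rests on the good behaviour of a general pencil at infinity. For an arbitrary polynomial $f$, part of the vanishing cycles may be located at infinity \cite{Br,SiT}, and the topology of $X$ no longer forces $f$ to have critical points. We ask here how many of the $\gamma_0(X)$ Morse points survive for \emph{every} choice of $f$.

In the holomorphic category none of them does. Forstneri\v c \cite{Fo1,Fo2}, extending the theorem of Gunning and Narasimhan \cite{GN} for Riemann surfaces, showed that every Stein manifold, and even every reduced Stein space, carries a holomorphic function without critical points. By approximation, the critical points of a polynomial on a smooth $X$ can thus be pushed out of any given compact set. On a curve the Riemann--Hurwitz formula limits how many of them can disappear altogether. In higher dimension there is no such control, since the singularities of $f$ at infinity become arbitrarily complicated as its degree grows.

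It is convenient to consider all $1$-forms $\omega$ on $\bC^N$ with polynomial coefficients, and to set
\[
\nu(X):=\min_\omega\ \#\{x\in X_\reg \mid \omega_{|T_xX}=0\}.
\]
Points are counted without multiplicity, and a form may have infinitely many zeros. Every polynomial has at least $\nu(X)$ distinct critical points on $X_\reg$. The number $\nu(X)$ does not depend on the embedding, and $\nu(X)\le\gamma_0(X)$. Our main result reverses this inequality, up to a constant.

\begin{theorem}\label{t:smooth}
Let $Y$ be any smooth connected affine variety of dimension $n\ge2$. There are a constant $c>0$, an integer $N$, and smooth connected closed subvarieties $X_j\subset\bC^N$, $j=1,2,\dots$, which are finite covers of $Y$ of bounded degree, such that $\gamma_0(X_j)\to\infty$ and
\[
\nu(X_j)\ \ge\ c\,\bigl(\gamma_0(X_j)+\cdots+\gamma_n(X_j)\bigr).
\]
\end{theorem}

On these varieties a general linear function therefore has, up to the factor $c$, the fewest critical points among polynomials of all degrees. If nodes are allowed, the phenomenon occurs already for hypersurfaces. As usual, ``very general'' means outside a countable union of proper algebraic subsets of the parameter space.

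\begin{theorem}\label{t:nodal}
Let $n\ge2$, $d\ge 2n+4$, $e=\lfloor d/2\rfloor$ and $1\le\delta\le\binom{e+n}{n+1}$. Let $X\subset\bC^{n+1}$ be a very general hypersurface of degree $d$ which is singular at $\delta$ very general points. Then these points are ordinary nodes, $X$ has no other singularities, and $\nu(X)\ge\delta$. In particular, for the largest value of $\delta$, every polynomial has at least
\[
\frac{\gamma_0(X)}{2^{n+1}(n+1)!}
\]
distinct critical points on $X_\reg$.
\end{theorem}

The same method shows that critical points cannot be prescribed, whereas any closed discrete subset of a Stein manifold is the critical set of a holomorphic function \cite{Fo1}. We write $p_g(Y)$ for the geometric genus of a smooth projective model of $Y$.

\begin{theorem}\label{t:prescribed}
Let $Y$ be an irreducible affine variety of dimension $n\ge2$ with $p_g(Y)>0$, and let $(y_1,\dots,y_\delta)\in Y^\delta$ be very general. A regular function which is critical at $y_1,\dots,y_\delta$ has at least $\delta$ further critical points on $Y_\reg$.
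\end{theorem}

Let us indicate what is owed to earlier work. For smooth $X$ the vanishing of $\nu(X)$ is understood: by Murthy's theorem \cite{Mur}, $\nu(X)=0$ if and only if $c_n(T^*X)=0$ in $CH_0(X)$. That holomorphic forms detect non-trivial zero-cycles is the discovery of Mumford \cite{Mum} and Roitman \cite{Ro}. Bloch, Murthy and Szpiro \cite{BMS} used such cycles to obstruct embeddings of affine varieties. Our Proposition \ref{p:length} is a form of the Mumford--Roitman argument, and the quadric of \S\ref{ss:quadric} goes back to Mohan Kumar and Nori, see \cite{Sw}. What we add is a bound of the same order as the polar degrees. This requires varieties whose MacPherson cycle depends on a number of parameters proportional to its degree.

The method says nothing when the class of the MacPherson cycle is zero. In particular we do not decide whether a very general \emph{smooth} hypersurface of large degree carries a polynomial without critical points.

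\section{MacPherson cycles and zeros of algebraic 1-forms}\label{s:cycles}

\subsection{The index formula in the Chow group}
Fix an algebraic Whitney stratification $\cS$ of $X$ and an $\cS$-constructible function $\alpha$. In the notation of \cite{ST}, the characteristic cycle and the zero-dimensional MacPherson cycle are
\[
CC(\alpha)=\sum_{S\in\cS}m_S\,T^*_{\bar S}\bC^N,\qquad
\Lambda_0(\alpha)=\sum_{S\in\cS}m_S\,P_0(\bar S).
\]
Here $m_S=(-1)^{\dim S}\eta(S,\alpha)$ is the signed normal Morse index, and $P_0(\bar S)$ is the critical set of $x_1$ on $S$.

Suppose that the graph of a polynomial $1$-form $\omega$ meets the support of $CC(\alpha)$ in a finite set. We denote by $i_x(\omega,\alpha)$ the intersection multiplicity of the graph with $CC(\alpha)$ above $x\in X$. The sum of these integers depends on $\omega$, since $X$ is not compact. The following standard statement replaces the conservation of number.

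\begin{proposition}\label{p:chow}
For every such $\omega$ one has
\[
\sum_{x\in X} i_x(\omega,\alpha)\,[x]=[\Lambda_0(\alpha)]\quad\text{in } CH_0(X).
\]
In particular, if $\omega$ has finitely many zeros on $X_\reg$ and $X$ has isolated singularities, then $P_0(X)$ is rationally equivalent to an effective cycle supported on these zeros and on the singular points.
\end{proposition}

\begin{proof}
The form $\omega$ is a section of the vector bundle $T^*\bC^N|X$. The left hand side is the Gysin pull-back of $CC(\alpha)$ by this section. This pull-back is inverse to the flat pull-back by the bundle projection, hence independent of the section \cite[Corollary 6.5]{Fu}. For $\omega=dx_1$ the intersection is transversal and gives $\Lambda_0(\alpha)$. For the last claim take $\alpha=(-1)^n\Eu_X$, whose characteristic cycle is the conormal space of $X$. The multiplicities of a proper intersection are positive \cite[Proposition 7.1]{Fu}.
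\end{proof}

We shall also use the classical form of this fact \cite[Proposition 14.1]{Fu}. On any smooth variety $Y$ of dimension $n$, a regular $1$-form with finitely many zeros defines a cycle with positive multiplicities at its zeros, and the class of this cycle is $c_n(T^*Y)\in CH_0(Y)$.

\subsection{Zero-cycles through very general points}
We have to bound from below the number of points in any cycle representing a given class.

\begin{proposition}\label{p:length}
Let $Y$ be a smooth connected quasi-projective variety of dimension $n\ge2$ with $p_g(Y)>0$, and fix $\zeta\in CH_0(Y)$. For very general $(y_1,\dots,y_\delta)\in Y^\delta$ the following holds. If
\begin{equation}\label{eq:relation}
\sum_{i=1}^\delta a_i[y_i]+\sum_{j=1}^m b_j[z_j]=\zeta\quad\text{in } CH_0(Y)
\end{equation}
for some points $z_j\in Y$ and integers $a_i,b_j$ with all $a_i\neq0$, then $m\ge\delta$.
\end{proposition}

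\begin{proof}
Let $\bar Y$ be a smooth projective compactification, let $D=\bar Y\setminus Y$, and let $\Omega\ne0$ be a holomorphic $n$-form on $\bar Y$. Choose a countable algebraically closed field $\kappa\subset\bC$ over which $\bar Y$, $D$ and a cycle $Z$ representing $\zeta$ are defined. We assume that $(y_1,\dots,y_\delta)$ lies on no proper subvariety of $Y^\delta$ defined over $\kappa$.

By the localization sequence, (\ref{eq:relation}) means that
\[
\sum a_i[y_i]+\sum b_j[z_j]+\sum d_l[w_l]-[Z]=0\quad\text{in } CH_0(\bar Y)
\]
for some points $w_l\in D$ and integers $d_l$. All these points, and the rational equivalence itself, are defined over a finitely generated extension of $\kappa$. We spread them out and extend scalars to $\bC$. This gives a smooth connected variety $T$ and morphisms
\[
y_i:T\to Y,\qquad z_j:T\to Y,\qquad w_l:T\to D,
\]
such that $y=(y_1,\dots,y_\delta):T\to Y^\delta$ is dominant. After shrinking $T$, the corresponding combination of graphs, minus $T\times Z$, is rationally equivalent to zero on $T\times\bar Y$.

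This correspondence therefore sends $[\Omega]$ to zero in $H^n(T,\bC)$. Now $w_l^*\Omega=0$ since $\dim D<n$, and constant maps contribute nothing. So the form
\[
\Theta=\sum a_i\,y_i^*\Omega+\sum b_j\,z_j^*\Omega
\]
has zero cohomology class on $T$. It extends holomorphically to a smooth projective compactification of $T$, and such forms inject into $H^n(T,\bC)$ by \cite[3.2.13]{De}. Hence $\Theta=0$.

Choose $t\in T$ such that $dy_t$ is surjective and $\Omega$ vanishes at none of the points $y_i(t)$. Let $v\in T_tT$ satisfy $dz_j(v)=0$ for all $j$, and put $v_i=dy_i(v)$. Contracting $\Theta=0$ with $v$, and using the surjectivity of $dy_t$, we get
\[
\sum_i a_i\,{\rm pr}_i^*(\iota_{v_i}\Omega)=0
\]
at the point $y(t)\in Y^\delta$. The summands are forms of degree $n-1\ge1$ coming from different factors, so each of them is zero. Since $a_i\ne0$ and $\Omega$ is a volume form at $y_i(t)$, we obtain $v_i=0$ for all $i$. Thus the kernel of $d(z_1,\dots,z_m)_t$, of codimension at most $nm$, lies in the kernel of $dy_t$, of codimension $n\delta$. It follows that $m\ge\delta$.
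\end{proof}

\begin{proof}[Proof of Theorem \ref{t:prescribed}]
Apply Proposition \ref{p:length} to $Y_\reg$ and $\zeta=c_n(T^*Y_\reg)$. If $df$ has infinitely many zeros on $Y_\reg$ there is nothing to prove. Otherwise its zero cycle is a relation (\ref{eq:relation}) with all $a_i>0$, in which the $z_j$ are the remaining critical points.
\end{proof}

\begin{corollary}\label{c:homeo}
Let $Y$ be a smooth connected affine variety of dimension $n\ge2$ with $p_g(Y)>0$. For every $\delta$ there is an affine variety $X$ homeomorphic to $Y$ such that each regular function on $X$ has at least $\delta$ critical points on $X_\reg$.
\end{corollary}

\begin{proof}
The functions which are critical at $\delta$ very general points $y_i$ form a subalgebra of finite codimension in $\cO(Y)$. It is finitely generated, and we let $X$ be its spectrum. The map $Y\to X$ is finite and bijective, hence a homeomorphism, and it is an isomorphism outside the $y_i$. Theorem \ref{t:prescribed} now applies.
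\end{proof}

\section{Polar degrees and the number of critical points}\label{s:degrees}

\subsection{Nodal hypersurfaces}
Proposition \ref{p:length} concerns points moving on a fixed variety, while a hypersurface changes when its nodes move. We get around this by letting $X$ degenerate to a double hypersurface, on which the nodes can be placed freely.

\begin{proof}[Proof of Theorem \ref{t:nodal}]
\emph{The parameter space.} Polynomials of degree $\le e-1$ on $\bC^{n+1}$ form a space of dimension $\binom{e+n}{n+1}\ge\delta$. Let $U\subset(\bC^{n+1})^\delta$ be the non-empty open set of tuples $p=(p_1,\dots,p_\delta)$ which impose independent conditions on them.

For $p\in U$ choose $L_i$ of degree $\le e-1$ which equals $1$ at $p_i$ and vanishes at the other $p_j$. The products of $L_i^2$ with affine linear functions have degree $<d$. They realize every $1$-jet at $p_i$ and have zero $1$-jet at the other points. Hence the pairs $(p,F)$, with $\deg F\le d$ and $F$ vanishing to order at least $2$ at all $p_i$, form a vector bundle $B\to U$. The variety $B$ is irreducible and defined over $\bQ$.

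The ideal sheaf $\cI$ of $\{p_1,\dots,p_\delta\}$ in $\bP^{n+1}$ is $e$-regular. So $\cI(e)$, and therefore $\cI^2(d)$, is globally generated. By Bertini's theorem, a general $X=\{F=0\}$ has ordinary nodes at the $p_i$ and is smooth elsewhere. From now on we assume that $b=(p,F)$ lies on no proper subvariety of $B$ defined over $\bQ$.

\smallskip
\emph{The class of the polar cycle.} In general coordinates, the equations
\[
F=\partial F/\partial x_2=\cdots=\partial F/\partial x_{n+1}=0
\]
define the points of $P_0(X)$, each with multiplicity $1$, together with the nodes. At a node, the last $n$ equations define a smooth curve whose tangent line is not in the tangent cone of $X$, so the multiplicity there is $2$. By B\'ezout's theorem,
\begin{equation}\label{eq:bezout}
\gamma_0(X)\le d(d-1)^n .
\end{equation}
Since an intersection of principal divisors on $X$ is rationally equivalent to zero, we also get $[P_0(X)]=-2\sum_i[p_i]$ in $CH_0(X)$.

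Suppose that a polynomial $1$-form has only $m<\delta$ zeros $z_1,\dots,z_m$ on $X_\reg$. By Proposition \ref{p:chow} we obtain
\begin{equation}\label{eq:nodal}
\sum_{i=1}^\delta a_i[p_i]+\sum_{j=1}^m b_j[z_j]=0\quad\text{in } CH_0(X),\qquad a_i\ge2 .
\end{equation}

\smallskip
\emph{Degeneration.} Let $Y=\{G=0\}\subset\bC^{n+1}$ be a hypersurface of degree $e$ with smooth projective closure. Since $e\ge n+2$, we have $p_g(Y)>0$. No non-zero polynomial of degree $<e$ vanishes on $Y$, so $U\cap Y^\delta$ is open and dense in $Y^\delta$. Choose $y=(y_1,\dots,y_\delta)$ in this set, very general in the sense of Proposition \ref{p:length} with $\zeta=0$. Then $b_0=(y,G^2)$ is a point of $B$.

Take an irreducible curve $C\subset B$ through $b_0$ and $b$. It lies in no proper subvariety defined over $\bQ$, so $\bQ(b)\simeq\bQ(B)$ embeds in $\bC(C)$. The points $z_j$ and the equivalence (\ref{eq:nodal}) are defined over a finitely generated extension of $\bQ(b)$. Since $\bC(C)$ has infinite transcendence degree over $\bQ$, this extension embeds over $\bQ(B)$ into a finite extension $K$ of $\bC(C)$. So a relation (\ref{eq:nodal}), with the same integers and with $K$-rational points $z_j$, holds on the hypersurface obtained from the universal one by base change to $K$.

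Let $A\subset K$ be a discrete valuation ring centred at $b_0\in C$. The universal hypersurface over $A$ has special fibre $\{G^2=0\}$, whose Chow group is $CH_0(Y)$. We apply the specialization homomorphism \cite[\S20.3]{Fu}. It sends $[p_i]$ to $[y_i]$. It sends $[z_j]$ to the class of a point if the coordinates of $z_j$ lie in $A$, and to zero otherwise. The result is a relation (\ref{eq:relation}) with fewer than $\delta$ points $z_j$, contradicting Proposition \ref{p:length}. Hence $\nu(X)\ge\delta$.

Finally, $e\ge(d-1)/2$ and $e+1\ge d/2$, so that
\[
\binom{e+n}{n+1}=\frac{e(e+1)\cdots(e+n)}{(n+1)!}\ \ge\ \frac{d(d-1)^n}{2^{n+1}(n+1)!}.
\]
Together with (\ref{eq:bezout}), this proves the last assertion.
\end{proof}

\subsection{Maps of small degree to an affine quadric}\label{ss:quadric}
In the smooth case there are no nodes to carry the very general points. We encode these points instead in a map to the smooth quadric
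\[
Q=\Bigl\{(u,v,w)\in\bC^n\times\bC^n\times\bC \ \Bigm|\ \sum_{i=1}^n u_iv_i=w-w^2\Bigr\}.
\]
It has dimension $2n$, and the group $SO_{2n+1}(\bC)$ acts transitively on it by affine transformations. Let $\Pi=\{u=0,\ w=0\}\subset Q$. This is an affine space of codimension $n$.

\begin{lemma}\label{l:quadric}
Let $Y\subset\bC^M$ be a smooth connected closed subvariety of dimension $n$. There is a constant $C_1$ with the following property. For $k\ge1$, $\delta=\binom{k+n-1}{n}$ and general $(y_1,\dots,y_\delta)\in Y^\delta$, there is a morphism $\varphi:Y\to Q$, given by polynomials of degree $\le C_1k$, such that $\varphi^{-1}(\Pi)$ is the reduced scheme $\{y_1,\dots,y_\delta\}$.
\end{lemma}

\begin{proof}
Fix a finite linear projection $\rho:Y\to\bC^n$, and let $R=\cO(\bC^n)$. As $Y$ is smooth, $\cO(Y)$ is a projective $R$-module, hence free by the Quillen--Suslin theorem. Fix a basis $\epsilon_1,\dots,\epsilon_q$.

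For general $y_i$ the map $\rho$ is \'etale at each $y_i$, and the $\delta$ points $\rho(y_i)$ impose independent conditions on polynomials of degree $\le k-1$. Their ideal sheaf in $\bP^n$ is then generated by forms of degree $k$. Take $n$ general such forms and let $u_1,\dots,u_n\in R$ be the corresponding polynomials. Their common zero scheme is finite, is reduced at each $\rho(y_i)$, and misses the hyperplane at infinity. So the leading forms of the $u_i$ are a regular sequence. By induction on the degree, this has two standard consequences:
\begin{enumerate}
\item[(a)] every element of $R$ is congruent modulo $(u_1,\dots,u_n)$ to a polynomial of degree $\le n(k-1)$;
\item[(b)] every $g\in(u_1,\dots,u_n)$ can be written as $\sum g_iu_i$ with $\deg g_i\le\deg g-k$.
\end{enumerate}

In the Artinian ring $\cO(Y)/(u_1,\dots,u_n)$, take the idempotent which is $0$ at $y_1,\dots,y_\delta$ and $1$ in all other local factors. By (a) it lifts to $w\in\cO(Y)$ whose coordinates in the basis $\epsilon_j$ have degree $\le nk$. The coordinates of $w-w^2$ belong to $(u_1,\dots,u_n)$. Their degree is at most $2nk+C_0$, where $C_0$ depends only on the multiplication table of the $\epsilon_j$. By (b) we may write $w-w^2=\sum u_iv_i$, with the same bound for the coordinates of $v_i\in\cO(Y)$. The map $\varphi=(u,v,w)$ has the required properties.
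\end{proof}

\subsection{A finite cover of the quadric}\label{ss:cover}
Since $Q$ is smooth and affine, we may write $[\cO_\Pi]=[\cE]-r$ in $K_0(Q)$, where $\cE$ is a vector bundle of rank $r>n$. By \cite[Example 15.3.1]{Fu},
\begin{equation}\label{eq:chernE}
c_i(\cE)=0\quad(0<i<n),\qquad c_n(\cE)=(-1)^{n-1}(n-1)!\,[\Pi].
\end{equation}
We embed $\cE$ as a subbundle of a trivial bundle of rank $s$. The bundle $\bP(\cE)$ of lines in $\cE$ then lies in $Q\times\bP^{s-1}$.

Let $\beta(\ell)$ be the coefficient of $h^n$ in the power series $(1+h)^r(1+\ell h)^{1-r}$. It is a polynomial of degree $n$ in $\ell$. We fix an integer $\ell\ge2n$ with $\beta(\ell)\neq1$. Let $V\subset\bP(\cE)$ be the zero scheme of $r-1$ general forms $F_1,\dots,F_{r-1}$ of degree $\ell$ on $\bP^{s-1}$.

\begin{lemma}\label{l:finite}
The variety $V$ is smooth and affine, and $V\to Q$ is finite and flat of degree $\ell^{r-1}$.
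\end{lemma}

\begin{proof}
Smoothness follows from Bertini's theorem. Fix a fibre $\bP^{r-1}$ of $\bP(\cE)$. If the $F_i$ have infinitely many common zeros on it, then some $F_i$ vanishes on a positive-dimensional component of $\{F_1=\dots=F_{i-1}=0\}\cap\bP^{r-1}$. Vanishing on such a component imposes at least $\ell+1$ linear conditions on $F_i$. The tuples which are bad for the given fibre thus have codimension at least $\ell+1>\dim Q$, and a general tuple is bad for no fibre. So $V\to Q$ is projective with finite fibres, hence finite, and $V$ is affine. Since $V$ is smooth of pure dimension $2n$, the map is flat. Its degree is given by B\'ezout's theorem.
\end{proof}

\begin{proposition}\label{p:push}
Let $Y$ be smooth of dimension $n$, and let $\psi:Y\to Q$ be a morphism such that the scheme $X=Y\times_QV$ is smooth. Let $\pi:X\to Y$ be the projection. Then
\[
\pi_*c_n(TX)=\ell^{r-1}c_n(TY)+a\,\psi^*[\Pi]\quad\text{in } CH_0(Y),
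\]
where $a=(-1)^{n-1}(n-1)!\,\ell^{r-1}(1-\beta(\ell))\neq0$.
\end{proposition}

\begin{proof}
Put $\cF=\psi^*\cE$, let $p:\bP(\cF)\to Y$ be the projection, and let $h=c_1(\cO(1))$. The variety $X$ has dimension $n$ and is cut out in $\bP(\cF)$ by $r-1$ sections of $\cO(\ell)$. So its class is $\ell^{r-1}h^{r-1}$, and the relative Euler sequence gives
\[
c(TX)=c(TY)\,c(\cF\otimes\cO(1))\,(1+\ell h)^{1-r}.
\]
By (\ref{eq:chernE}), and since $\dim Y=n$, we have $c(\cF)=1+c_n(\cF)$. Therefore
\[
c(\cF\otimes\cO(1))=(1+h)^r+c_n(\cF)(1+h)^{r-n},\qquad
\sum_{i\ge0}p_*h^{r-1+i}=1-c_n(\cF).
\]
We multiply the degree $n$ part of $c(TX)$ by $\ell^{r-1}h^{r-1}$ and push forward. Only the terms in $h^0$ and $h^n$ contribute, and we find
\[
\pi_*c_n(TX)=\ell^{r-1}\bigl(c_n(TY)+c_n(\cF)-\beta(\ell)\,c_n(\cF)\bigr).
\]
It remains to substitute (\ref{eq:chernE}).
\end{proof}

\subsection{Proof of Theorem \ref{t:smooth}}
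We may assume that $p_g(Y)>0$. Indeed, let $\bar Y$ be a smooth projective compactification and $H$ a very ample divisor with $H^0(\bar Y,K_{\bar Y}+H)\ne0$. The double cover branched along a smooth member of $|2H|$ is smooth and connected, with positive geometric genus. We replace $Y$ by its preimage in this cover.

Fix closed embeddings $Y\subset\bC^M$ and $V\subset\bC^{M'}$, and put $N=M+M'$. All constants below depend only on these data and on the map $V\to Q$.

Let $k\ge1$ and $\delta=\binom{k+n-1}{n}\ge k^n/n!$. Choose $y_1,\dots,y_\delta$ satisfying both Lemma \ref{l:quadric} and Proposition \ref{p:length} with $\zeta=\ell^{r-1}c_n(TY)$. Let $\varphi:Y\to Q$ be the map given by the lemma. By Kleiman's transversality theorem \cite{Kl}, for a general $g\in SO_{2n+1}(\bC)$ and $\psi=g\circ\varphi$, the scheme
\[
X=Y\times_QV\subset\bC^N
\]
is smooth. It is finite and flat of degree $\ell^{r-1}$ over $Y$.

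\smallskip
\emph{Lower bound for $\nu(X)$.} A connected linear algebraic group acts trivially on Chow groups, so $\psi^*[\Pi]=\varphi^*[\Pi]=\sum_i[y_i]$. Let $\omega$ be a regular $1$-form on $X$ with finitely many zeros $z_1,\dots,z_m$, of multiplicities $\mu_j$. Then $\sum\mu_j[z_j]=(-1)^nc_n(TX)$, and Proposition \ref{p:push} yields
\[
-a\sum_{i=1}^\delta[y_i]+(-1)^n\sum_{j=1}^m\mu_j[\pi(z_j)]=\zeta\quad\text{in } CH_0(Y).
\]
Since $a\neq0$, Proposition \ref{p:length} gives $m\ge\delta$. Thus
\begin{equation}\label{eq:lower}
\nu(X)\ge k^n/n!.
\end{equation}

\smallskip
\emph{Upper bound for the polar degrees.} The ideal of $X$ is generated by fixed equations of $Y$ and $V$, and by the $2n+1$ equations expressing that the two maps to $Q$ agree. These have degree $O(k)$ in the coordinates of $\bC^M$ and bounded degree in those of $\bC^{M'}$.

The points counted by $\gamma_i(X)$ form a finite set. Since $X$ is a smooth scheme, this set is defined in $Y\times V$ by the above equations, by $i$ linear equations, and by Jacobian minors of size at most $N$. All of them have bidegree at most $(C_2k,C_2)$ for a constant integer $C_2$. They are therefore restrictions of hyperplanes under the embedding of $\bP^M\times\bP^{M'}$ by $\cO(C_2k,C_2)$. The number of isolated points of a linear section of a projective variety is at most its degree \cite[Example 12.3.1]{Fu}. We apply this to the closure of $Y\times V$ and obtain
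\begin{equation}\label{eq:upper}
\gamma_i(X)\le\binom{3n}{n}(C_2k)^n\,C_2^{2n}\deg Y\deg V=C_3k^n\qquad(0\le i\le n).
\end{equation}

\smallskip
\emph{Conclusion.} The variety $X$ has at most $\ell^{r-1}$ connected components, each of them a finite cover of $Y$. Both $\nu$ and the $\gamma_i$ are additive over components. By (\ref{eq:lower}) and (\ref{eq:upper}), some component $X_k$ satisfies
\[
\nu(X_k)\ \ge\ \frac{k^n}{n!\,\ell^{r-1}}\ \ge\ c\sum_{i=0}^n\gamma_i(X_k),
\qquad c=\frac{1}{(n+1)!\,\ell^{r-1}C_3}.
\]
Finally $\gamma_0(X_k)\ge\nu(X_k)$, which tends to infinity with $k$. \qed

\begin{note}
The proof uses only the class $c_n(TX)$ up to sign. Running it for vector fields and $1$-forms at once, with $\nu$ replaced by the least number of points supporting this class, shows that the $X_j$ can be chosen so that the same bound holds for the zeros of all regular vector fields.
\end{note}

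\end{document}
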